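\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\nx}{\mathbb N^\times}
\newcommand{\nxnx}{{\mathbb N\rtimes\mathbb N^\times}}
\newcommand{\mult}{\textup{mult}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{thm}{Theorem}[section]
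\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Quotients of affine Toeplitz algebras]{The quotients of the Toeplitz algebra\\ of the affine semigroup over a positive cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an integral domain ordered by a compact set of real embeddings, and let $M$ be any monoid of positive elements. We classify the ideals of the Toeplitz algebra $\TT(R_+\rtimes M)$ in terms of those of $\TT(R\rtimes M)$ and $\TT(M)$, and deduce a uniqueness theorem for the multiplicative boundary quotient. When $M$ contains every positive element and $R$ is not a field and has zero Jacobson radical, we obtain a uniqueness theorem for every quotient. An explicit family of projections then determines the ideals, unless $R$ is an order in a totally real number field and is ordered by all its embeddings, in which case we supply the one missing invariant. For rings of algebraic integers we list the ideals and compute the primitive ideal space. In particular, we extend the uniqueness theorem of Brownlowe, an Huef, Laca and Raeburn from the additive boundary quotient of $\TT(\nxnx)$ to all of its quotients.
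\end{abstract}

\maketitle

\section{Introduction}

Brownlowe, an Huef, Laca and Raeburn \cite{bahlr} introduced two $C^*$-algebras which lie between the Toeplitz algebra $\TT(\nxnx)$ of \cite{lr} and Cuntz's simple algebra $\mathcal Q_\N$. The Toeplitz algebra is generated by an isometry $s$ and an isometry $v_p$ for each prime $p$, and it contains the commuting projections
\begin{equation}\label{defq}
q_\infty=1-ss^*\quad\text{and}\quad q_p=1-\sum_{k=0}^{p-1}s^kv_pv_p^*s^{*k}.
\end{equation}
Killing $q_\infty$ gives the additive boundary quotient, and killing every $q_p$ gives the multiplicative one. The uniqueness theorem \cite[Theorem~3.5]{bahlr} says that a representation of the additive quotient is faithful precisely when it kills no finite product of the $q_p$. Its proof rests on topological freeness. This fails on the multiplicative boundary \cite[Proposition~3.6]{bahlr}, and so no analogue was expected for the multiplicative quotient.

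The additive quotient is $\TT(\Z\rtimes\nx)$, and much is now known about affine semigroups whose additive part is a group. Echterhoff and Laca \cite{el} showed that, for a ring $R$ of algebraic integers, the primitive ideals of $\TT(R\rtimes R^\times)$ are indexed by the sets of prime ideals of $R$. Li \cite{li2} studied the same question for Krull rings, Bruce \cite{bruce} replaced $R^\times$ by a congruence monoid, and Laca and Sehnem \cite{ls} proved a uniqueness theorem for orders. It is suggested in \cite{el} that the methods there also apply to $\TT(\nxnx)$, but the essential freeness which they use fails for this algebra. Stammeier \cite{st} has defined the two boundary quotients for a large class of right LCM semigroups. Christensen and Neshveyev \cite{cn1,cn2} have described the primitive ideal space of an amenable \'etale groupoid whose isotropy groups are abelian, or have local polynomial growth. Their theorems apply in principle to $\nxnx$, once the orbits are understood, but its analogue over a real quadratic field already has isotropy of exponential growth. We know of no earlier determination of the ideals of $\TT(\nxnx)$, or of the faithful representations of its multiplicative quotient.

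Here we prove a uniqueness theorem for \emph{every} quotient. The corner $q_\infty\TT(\nxnx)q_\infty$ is a copy of $\TT(\nx)$. We show that two representations of $\TT(\nxnx)$ have the same kernel if and only if they kill the same finite products of the $q_p$ and have the same kernel on this corner, and we say which values these two invariants take. In particular, a representation of the multiplicative quotient is faithful if and only if the images of the commuting unitaries $v_pq_\infty$ of the corner have the whole infinite torus as their joint spectrum (Corollary~\ref{corN}).

We obtain these results as one case of a theorem about the semigroups $R_+\rtimes M$, where $R$ is any integral domain whose fraction field carries an archimedean partial order, and $M$ is any monoid of positive elements. Such an order comes from a compact set $\Sigma$ of real embeddings, which may be infinite. Our main result (Theorem~\ref{main}) classifies the ideals of $\TT(R_+\rtimes M)$ in terms of the closed subsets of $\Sigma$, the ideals of $\TT(R\rtimes M)$ and, in one exceptional case, the ideals of $\TT(M)$. The exception occurs when $R$ is an order in a totally real number field and $\Sigma$ consists of all its embeddings. The failure of freeness found in \cite{bahlr} is an instance of this exception. It persists for $\Z[\sqrt2]$ ordered by both embeddings, and disappears if we use only one.

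After some preliminaries in \S\ref{secprelim}, we describe in \S\ref{secspec} the spectrum of the diagonal and its closed invariant subsets. The main tool is a one-sided approximation lemma, valid in every ordered domain of our class, which moves a point at a real place without disturbing its congruences. We classify the ideals in \S\ref{secideals}. In \S\ref{secunique} we characterise the faithful representations of the multiplicative quotient for all $R$, $\Sigma$ and $M$ (Theorem~\ref{multthm}). We then show that for a large class of rings the ideals of $\TT(R\rtimes M)$ contribute no further invariant (Theorem~\ref{allquot}). In \S\ref{secnumber} we make everything explicit for rings of algebraic integers (Theorem~\ref{numberthm} and Corollary~\ref{prim}). We do not treat non-archimedean orders, for which our dichotomy is false (Remark~\ref{nonarch}).

\subsection*{Notation}
Throughout, $K$ is a field and $\Sigma$ is a nonempty set of embeddings of $K$ in $\R$ which is compact in the topology of pointwise convergence. We view elements of $K$ as continuous functions on $\Sigma$, and inequalities between them are pointwise. Note that a nonzero element vanishes nowhere. By the Kadison--Dubois representation theorem \cite[Chapter~5]{marshall}, we obtain in this way every partial order on a field for which the positive rationals are positive and $1$ is an order unit; we do not use this fact.

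We fix a unital subring $R$ with fraction field $K$, put $R_+=\{m\in R:m\geq0\}$, and fix a multiplicative submonoid $M$ of $R_+^\times:=R_+\setminus\{0\}$. We write
\[
\Gamma=M^{-1}M,\quad A=M^{-1}R,\quad G=A\rtimes\Gamma,\quad P=R_+\rtimes M,
\]
with $(k,b)(m,a)=(k+bm,ba)$. Ideals in $C^*$-algebras are closed and two-sided. We make no countability assumptions.

\section{Preliminaries}\label{secprelim}

\subsection{Approximation in ordered domains}\label{ssapprox}

The $\Q$-span of $R$ is a unital algebra which separates the points of $\Sigma$, and hence is dense in $C(\Sigma,\R)$. The sign of a nonzero element of $R$ is locally constant, so $\Sigma$ is totally disconnected. For each clopen $U\subset\Sigma$ we fix $l_U\in R$ which is positive on $U$ and negative off $U$, and we take $l_\Sigma=1$.

\begin{definition}
We are in the \emph{discrete case} if $K$ is a totally real number field, $R$ is an order in $K$, and $\Sigma$ is the set of all embeddings of $K$.
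\end{definition}

\begin{lemma}\label{approx}
Let $F$ be a finite subset of $\Sigma$, and in the discrete case suppose that $F\neq\Sigma$.
\begin{enumerate}
\item The image of $R$ in $\R^F$ is dense.
\item Suppose that $f:\Sigma\to[-\infty,\infty)$ is upper semicontinuous, that $t_\sigma>f(\sigma)$ is a real number for each $\sigma\in F$, and that $c\in M$. Then there are infinitely many $z\in cR$ such that $z>f$ on $\Sigma$ and $\sigma(z)<t_\sigma$ for $\sigma\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $H$ be the closure of $R$ in $\R^F$. Its identity component $H_0$ is a linear subspace, and $H/H_0$ is discrete in $\R^F/H_0$. The subspace $H_0$ is invariant under multiplication by $R$, and $R$ spans $\R^F$ by the linear independence of characters. So $H_0$ is an ideal $\R^{F_0}$ of $\R^F$. If $F_1:=F\setminus F_0$ is nonempty, then $R$ embeds as a discrete spanning subgroup of $\R^{F_1}$. Then $R$ is an order in a number field of degree $|F_1|$, so $F_1$ contains every complex embedding of $K$. This is the excluded case.

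(b) By (a) there is $z_0\in cR$ with $f(\sigma)<\sigma(z_0)<t_\sigma$ for $\sigma\in F$. The set $\Sigma'=\{\rho:f(\rho)\geq\rho(z_0)\}$ is compact and misses $F$. For each $\rho\in\Sigma'$ there is $w\in R$ with $|w|<1$ on $F$ and $|\rho(w)|>1$. This follows from (a), unless we are in the discrete case and $F\cup\{\rho\}=\Sigma$. In that case infinitely many $w$ satisfy $|w|<1$ on $F$, and only finitely many of them have $|\rho(w)|\leq1$. By compactness we can find $w_1,\dots,w_r\in R$ and $\delta>0$ such that $\max_i|w_i|<1$ on $F$ and $\max_i|w_i|\geq1+\delta$ on $\Sigma'$. Put
\[
z=z_0+c(w_1^{2n}+\dots+w_r^{2n}).
\]
Then $z\geq z_0$ everywhere. As $n\to\infty$, $z$ tends to $z_0$ on $F$ and to $\infty$ uniformly on $\Sigma'$. Since $f$ is bounded above, $z$ has the required properties for large $n$. Repeating the argument with $z$ in place of $f$ gives a strictly larger solution, so there are infinitely many.
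\end{proof}

In the discrete case we write $l_\sigma$ for $l_{\{\sigma\}}$, and we choose it so that $\sigma(l_\sigma)\leq1$. For $K=\Q$ we have already done this. Otherwise we apply Lemma~\ref{approx}(b) with $F=\{\sigma\}$, $f=-1_F$ and $t_\sigma=0$, and take $l_\sigma=-z$.

\subsection{Toeplitz algebras as corners}\label{sscorner}

Suppose that $S$ is a submonoid of an amenable group $H$ and that $H=S^{-1}S$. The Toeplitz algebra $\TT(S)$ is generated by the isometries $T_g$ of left multiplication on $\ell^2(S)$. We recall how it sits in a crossed product (see \cite{li1}).

Let $\BB_S$ be the ring of subsets of $H$ generated by the translates $hS$, and let $X_S$ be the spectrum of the closed span of $\{1_W:W\in\BB_S\}$ in $\ell^\infty(H)$. Evaluation at $h\in H$ is a point $[h]$ of $X_S$, and these points form a dense orbit. For $W\in\BB_S$ we write $\ol W$ for the closure of $\{[h]:h\in W\}$. These are the compact open subsets of $X_S$, and they form a basis.

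The crossed product $\cA_S=C_0(X_S)\rtimes H$ acts on $\ell^2(H)$ by multiplication operators and left translations $\lambda_h$. Taking diagonal parts implements the canonical conditional expectation $\Phi$. Since $H$ is amenable, $\Phi$ is faithful, and hence so is this representation. If $h=g^{-1}g'$ with $g,g'\in S$, then $1_S\lambda_h1_S=T_g^*T_{g'}$, and this partial isometry has range projection $1_{S\cap hS}$. Thus $\TT(S)=1_S\cA_S1_S$. This corner is full, and we identify its ideals with those of $\cA_S$.

\subsection{Ideals and their zero sets}

For a closed invariant set $Z\subset X_S$, let $\II(Z)$ be the ideal generated by $C_0(X_S\setminus Z)$. It is the kernel of the restriction map onto $C_0(Z)\rtimes H$, so by amenability
\begin{equation}\label{IZ}
\II(Z)=\{a\in\cA_S:\Phi(a^*a)|_Z=0\}.
\end{equation}
We have $\II(Z\cup Z')=\II(Z)\cap\II(Z')$ and $\II(Z\cap Z')=\II(Z)+\II(Z')$. The \emph{zero set} $Z(L)$ of an ideal $L$ is the set of common zeros of $L\cap C_0(X_S)$. It is closed and invariant, and we have $\II(Z(L))\subset L$, $Z(\II(Z))=Z$ and $Z(L\cap L')=Z(L)\cup Z(L')$.

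We call $x\in X_S$ a \emph{free limit} of $Z$ if, for every finite $F\subset H\setminus\{1\}$, every neighbourhood of $x$ contains a point of $Z$ which no element of $F$ fixes. The argument for the next lemma is due to Archbold and Spielberg \cite{as}. The way we use it, to trap an ideal between two ideals $\II(Z)$, is close to the sandwiching lemma of \cite{bcs}.

\begin{lemma}\label{sandwich}
Let $L$ be an ideal of $\cA_S$ and let $Z'\subset X_S$ be closed and invariant.
\begin{enumerate}
\item We have $Z(L+\II(Z'))=Z(L)\cap Z'$.
\item If every point of $Z'$ is a free limit of $Z(L)$, then $L\subset\II(Z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in Z(L)$, evaluation at $x$ extends to a state $\phi_x$ of $\cA_S$ which vanishes on $L$. Since $\phi_x$ is multiplicative on $C_0(X_S)$, we have $\phi_x(fa)=f(x)\phi_x(a)=\phi_x(af)$ for $f\in C_0(X_S)$. Hence $\phi_x(f\lambda_h)=0$ if $f(x)=0$ or $hx\neq x$. If $x\in Z'$, it follows that $\phi_x$ vanishes on $L+\II(Z')$. This gives the nontrivial inclusion in (a).

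For (b), let $x\in Z'$. There is a net $x_i\to x$ in $Z(L)$ such that each $h\neq1$ eventually moves $x_i$. Then $\phi_{x_i}(a)\to\Phi(a)(x)$ for all $a$. So $\Phi(a^*a)(x)=0$ for $a\in L$, and \eqref{IZ} applies.
\end{proof}

\subsection{The spaces of $R\rtimes M$ and $M$}

The group $G$ is solvable. For $(k,b)\in G$ we can choose $a\in M$ and then $n\in\N$ such that $(n,a)(k,b)\in P$, so $G=P^{-1}P$. Thus \S\ref{sscorner} applies to $P$, to $R\rtimes M$ and to $M$. We write
\[
X=X_P,\quad \cA=\cA_P,\quad Y=X_{R\rtimes M},\quad s=T_{(1,1)},\quad v_a=T_{(0,a)}.
\]
The ring $\BB_{R\rtimes M}$ is generated by the sets $(k+bR)\times bM$. Any finitely many $b\in\Gamma$ have a common multiple in $M$, so
\begin{equation}\label{periodic}
\text{each $V\in\BB_{R\rtimes M}$ is invariant under translation by $cR$ for some $c\in M$.}
\end{equation}
The slice map $V\mapsto V_0:=\{a:(0,a)\in V\}$ takes $\BB_{R\rtimes M}$ onto $\BB_M$. It induces a $\Gamma$-equivariant embedding $\iota:X_M\to Y$ with $\iota[a]=[(0,a)]$ and $\iota^{-1}(\ol V)=\ol{V_0}$.

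\begin{lemma}\label{finiteindex}
Suppose that $R/aR$ is finite for every $a\in M$. If $W\in\BB_M$ and $W\subset M$, then $R\times W\in\BB_{R\rtimes M}$ and $\iota^{-1}(G\,\ol{R\times W})=\Gamma\,\ol W$. Every open invariant subset of $Y$ is a union of such sets $G\,\ol{R\times W}$, and $O\mapsto\iota^{-1}(O)$ is a bijection from the open invariant subsets of $Y$ onto those of $X_M$.
\end{lemma}

\begin{proof}
For the first assertion it suffices to take $W=M\cap bM$. Then $R\times W$ is the union of the sets $(R\times M)\cap(k,b)(R\times M)$ as $k$ runs through the finite group $R/(R\cap bR)$. For general $W$, the slice of $(k,b)(R\times W)$ is $bW$ if $k\in bR$ and is empty otherwise. This gives the formula, and shows that $O\mapsto\iota^{-1}(O)$ is onto.

By \eqref{periodic}, each $V\in\BB_{R\rtimes M}$ has only finitely many translates by $R$. If $V\subset R\times M$, their union has the form $R\times W$. So each open invariant set $O$ is a union of sets $G\,\ol{R\times W}$. Finally, suppose that $\ol W\subset\iota^{-1}(O)$. By compactness $\iota(\ol W)\subset\ol V\subset O$ for some $V$. Then finitely many translates of $V$ cover $R\times W$, so $\ol{R\times W}\subset O$. Thus $\iota^{-1}(O)$ determines $O$.
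\end{proof}

\section{The spectrum and its invariant subsets}\label{secspec}

A point of $X$ records congruences, which give a point of $Y$, and inequalities. To describe the inequalities we use a compactification of the kind familiar from the theory of Wiener--Hopf operators \cite{mr}.

A \emph{cut} is a nonempty set $\omega\subset A$ such that
\begin{equation}\label{cut}
\text{for each $l\in A\setminus\omega$ there is $\sigma\in\Sigma$ with $\sigma(k)<\sigma(l)$ for all $k\in\omega$.}
\end{equation}
For $k\neq l$ the set $\{\sigma:\sigma(k)<\sigma(l)\}$ is clopen. So by the compactness of $\Sigma$, condition \eqref{cut} defines a closed subset of $\{0,1\}^A$. Thus the space $\CC$ of cuts is locally compact, and the sets $\CC_k=\{\omega:k\in\omega\}$ are compact and open. The group $G$ acts on $\CC$ by $(k,b)\omega=k+b\omega$.

\begin{prop}\label{embed}
The map $\kappa:(m,a)\mapsto(\{k\in A:k\leq m\},[(m,a)])$ induces an equivariant homeomorphism of $X$ onto the closure of $\kappa(G)$ in $\CC\times Y$.
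\end{prop}

\begin{proof}
The map $\kappa$ is equivariant. The characteristic functions of the sets $\CC_k\times\ol{g(R\times M)}$ generate $C_0(\CC\times Y)$, so it suffices to see that the sets $\{(m,a)\in g(R\times M):m\geq k\}$ generate $\BB_P$. Write $g=(k',b)$. For $k=k'$ this set is $gP$. In general it is $(k'-nb,b)P\cap(k,c)P$, where $n\in\N$ satisfies $k'-nb\leq k$, and $c\in\Gamma$ satisfies $k,k'\in cR$ and $b\in cM$.
\end{proof}

From now on we view $X$ as a subset of $\CC\times Y$. For a cut $\omega$ we put
\[
\xi_\omega(\sigma)=\sup\{\sigma(k):k\in\omega\}\quad\text{and}\quad D(\omega)=\ol{\{\sigma:\xi_\omega(\sigma)<\infty\}}.
\]
The function $\xi_\omega:\Sigma\to(-\infty,\infty]$ is lower semicontinuous, and
\begin{equation}\label{xi}
\xi_{(k,b)\omega}(\sigma)=\sigma(k)+\sigma(b)\xi_\omega(\sigma).
\end{equation}
So $D(\omega)$ is constant on orbits. By \eqref{cut}, it is empty only for $\omega=A$. Every closed set $D\subset\Sigma$ occurs. Indeed, $\omega_D:=\{k\in A:k\leq0\text{ on }D\}$ is a cut, and it contains the positive multiples of $l_U$ for every clopen set $U$ which misses $D$, so $D(\omega_D)=D$.

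Let $\FF(\Sigma)$ be the set of closed subsets of $\Sigma$, including $\emptyset$. We give it the trivial action of $G$, and the (non-Hausdorff) topology with basic open sets
\[
\langle U_1,\dots,U_n\rangle=\{D:D\cap U_j\neq\emptyset\text{ for all }j\},
\]
where $n\geq0$ and the $U_j$ are clopen. The closure of the point $D$ consists of the closed subsets of $D$. We define
\[
\tau:X\to\FF(\Sigma)\times Y\quad\text{by}\quad\tau(\omega,y)=(D(\omega),y).
\]
We call a point $(\omega,y)$ of $\CC\times Y$ \emph{exceptional} if we are in the discrete case and $D(\omega)=\Sigma$, and we write $X_0$ for the set of exceptional points of $X$.

\begin{thm}\label{spectrum}
The space $X$ contains every point of $\CC\times Y$ which is not exceptional. The map $\tau$ is continuous and equivariant, and $E\mapsto\tau^{-1}(E)$ is a bijection from the closed invariant subsets of $\FF(\Sigma)\times Y$ onto those of $X$.
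\end{thm}

For the proof we need to know where translations can move a point. The space $\CC$ has a basis of sets
\begin{equation}\label{basic}
\VV=\{\omega:k_1,\dots,k_r\in\omega\text{ and }l_1,\dots,l_n\notin\omega\},\qquad r\geq1,\ n\geq0.
\end{equation}
With $\VV$ we associate the clopen sets $U_j=\{\sigma:\sigma(l_j)>\max_i\sigma(k_i)\}$.

\begin{lemma}\label{moving}
Let $\VV$ and $U_j$ be as above, and let $V\in\BB_{R\rtimes M}$.
\begin{enumerate}
\item If $\omega\in\VV$, then $D(\omega)\in\langle U_1,\dots,U_n\rangle$.
\item Suppose that $y\in\ol V$ and $D(\omega)\in\langle U_1,\dots,U_n\rangle$. In the discrete case, suppose also that some subset of $D(\omega)$ other than $\Sigma$ meets every $U_j$. Then $(z,1)(\omega,y)\in\VV\times\ol V$ for infinitely many $z\in R$.
\item Let $N$ be a neighbourhood in $\CC\times Y$ of a point $(\omega',y')$ which is not exceptional. Then $(D(\omega'),y')$ has an open neighbourhood $\NN$ such that, whenever $(D(\omega),y)\in\NN$, we have $(z,1)(\omega,y)\in N$ for infinitely many $z\in R$.
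\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{cut} to $l_j$. The resulting $\sigma$ lies in $U_j$ and has $\xi_\omega(\sigma)<\infty$.

For (b), choose $\sigma_j\in U_j$ with $\xi_\omega(\sigma_j)<\infty$. In the discrete case we can arrange that $F:=\{\sigma_1,\dots,\sigma_n\}$ is not $\Sigma$. Take $c$ as in \eqref{periodic}, and put $f=\max_ik_i-\xi_\omega$. Then $f$ is upper semicontinuous, and $f(\sigma_j)<\sigma_j(l_j)-\xi_\omega(\sigma_j)$. Lemma~\ref{approx}(b) gives infinitely many $z\in cR$ such that
\[
k_i-z<\xi_\omega\text{ on }\Sigma\quad\text{and}\quad\sigma_j(l_j-z)>\xi_\omega(\sigma_j)\quad\text{for all $i$ and $j$.}
\]
By \eqref{cut} the first inequality forces $k_i-z\in\omega$, and the second gives $l_j-z\notin\omega$. So $z+\omega\in\VV$, and $(z,1)y\in\ol V$ by the choice of $c$.

For (c), we may suppose that $N=\VV\times\ol V$. In view of (a) and (b), we can take $\NN=\{D:D\supset D(\omega')\}\times\ol V$ in the discrete case, and $\NN=\langle U_1,\dots,U_n\rangle\times\ol V$ otherwise.
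\end{proof}

Next we deal with the exceptional points. For a nonempty clopen set $U$ we define
\[
q_U=1_{P\setminus(l_U,1)P}\in\TT(P).
\]
This is the projection onto the span of those $(m,a)\in P$ for which $m<l_U$ somewhere on $U$. In particular $q_\Sigma=1-ss^*$. We abbreviate $q_{\{\sigma\}}$ to $q_\sigma$. Since $\kappa(0,a)=(\omega_\Sigma,\iota[a])$, the formula $\eta(\nu)=(\omega_\Sigma,\iota(\nu))$ defines a $\Gamma$-equivariant embedding $\eta:X_M\to X$.

\begin{lemma}\label{discrete}
Suppose that we are in the discrete case, and put $e=\prod_{\sigma\in\Sigma}q_\sigma$.
\begin{enumerate}
\item We have $e=1_{\{0\}\times M}$, and $X_0$ is the open set $G\,\ol{\{0\}\times M}=G\,\eta(\ol M)$.
\item There is an isomorphism of $e\cA e$ onto $\TT(M)$ which takes $v_ae$ to $T_a$ and $1_{\{0\}\times W}$ to $1_W$. Under it, $Z(eLe)=\eta^{-1}(Z(L))$ and $e\II(Z)e=\II(\eta^{-1}(Z))$.
\item If $W\in\BB_M$ and $W\subset M$, then $G\,\ol{\{0\}\times W}=\tau^{-1}(\{\Sigma\}\times G\,\ol{R\times W})$.
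\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $m\in R_+$ and $\sigma(m)<\sigma(l_\sigma)\leq1$ for all $\sigma$, then the norm of $m$ is an integer in $[0,1)$, and $m=0$. So $e=1_{\{0\}\times M}$. The closure of $\{0\}\times M$ is $\eta(\ol M)$, which consists of exceptional points. Conversely, let $(\omega,y)\in X_0$. After translating we may suppose that it lies in $\ol P$. Since $\xi_\omega$ is finite, there is $n\geq1$ such that $nl_\sigma\notin\omega$ for all $\sigma$. So the point lies in the closure of $P\setminus\bigcup_\sigma(nl_\sigma,1)P$. This set is $B\times M$ for a bounded, hence finite, subset $B$ of $R$, and so is a finite union of translates of $\{0\}\times M$.

(b) We have $e\lambda_ge=0$ unless $g\in\{0\}\times\Gamma$. The slice of $(k,b)P$ is $bM$ or empty, and is $bM$ when $k=0$. So the identification of $\ell^2(\{0\}\times M)$ with $\ell^2(M)$ carries $e\cA e$ onto $1_M\cA_M1_M=\TT(M)$. It matches the diagonals through $\eta$, and it preserves $\Phi$. The two formulas follow, the second from \eqref{IZ}.

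(c) Both sides are invariant subsets of $X_0$, and the left side $G\,\eta(\ol W)$ is contained in the right. If $\eta(\nu)$ belongs to the right side, then $\nu\in\Gamma\,\ol W$ by Lemma~\ref{finiteindex}, so $\eta(\nu)$ belongs to the left side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectrum}]
Let $N$ be a neighbourhood of a point which is not exceptional, and take $\NN$ as in Lemma~\ref{moving}(c). Every nonempty open subset of $\FF(\Sigma)\times Y$ contains $(\Sigma,[g])=\tau(\kappa(g))$ for some $g\in G$. So $N$ contains a translate of some $\kappa(g)$, which proves the first assertion.

For continuity, suppose that $D(\omega)$ meets a clopen set $U$. Choose $\sigma\in U$ with $\xi_\omega(\sigma)<\infty$, and choose $k\in\omega$. For large $n$ we have $nl_U\notin\omega$, and $nl_U<k$ off $U$. By Lemma~\ref{moving}(a), $D(\omega')$ meets $U$ whenever $k\in\omega'$ and $nl_U\notin\omega'$. So $\tau$ is continuous, and it is equivariant by \eqref{xi}.

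We prove the last assertion for open invariant sets. Let $O\subset X$ be open and invariant. Each $x\in O$ has a neighbourhood $\tau^{-1}(\NN)\subset O$ with $\NN$ open. This follows from Lemma~\ref{moving}(c) if $x$ is not exceptional. If it is, we use Lemma~\ref{discrete}(a) and (c), noting that $\{\Sigma\}$ is open when $\Sigma$ is finite. So $O$ is the inverse image of the union of the sets $G\NN$.

It remains to see that an open invariant set $O'\subset\FF(\Sigma)\times Y$ is determined by $\tau^{-1}(O')$. Put $O'_D=\{y:(D,y)\in O'\}$. Unless we are in the discrete case and $D=\Sigma$, every $(\omega_D,y)$ lies in $X$, so $O'_D$ is determined. In the remaining case $\eta^{-1}(\tau^{-1}(O'))=\iota^{-1}(O'_\Sigma)$, and this determines $O'_\Sigma$ by Lemma~\ref{finiteindex}.
\end{proof}

We can recognise the set $E$ from explicit projections. A \emph{test projection} is a product
\[
q=q_{U_1}\cdots q_{U_n}1_{V\cap P},
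\]
where $n\geq0$, the $U_j$ are nonempty clopen sets, and $V\in\BB_{R\rtimes M}$ is contained in $R\times M$. In the discrete case we require that the $U_j$ are singletons and that $V$ has the form $R\times W$.

\begin{prop}\label{test}
The ideal generated by $q$ is $\II(Z)$, where $Z$ is the complement of $\tau^{-1}(\langle U_1,\dots,U_n\rangle\times G\,\ol V)$. If $L$ is an ideal and $Z(L)=\tau^{-1}(E)$, then $q\in L$ if and only if $E$ misses $\langle U_1,\dots,U_n\rangle\times\ol V$. The test projections in $L$ determine $E$.
\end{prop}

\begin{proof}
The support of $q$ is $X\cap(\VV\times\ol V)$, where $\VV$ is given by \eqref{basic} with $r=1$, $k_1=0$ and $l_j=l_{U_j}$. The sets associated with $\VV$ are the given $U_j$. So Lemma~\ref{moving}(a) and (b) show that the saturation of the support is $\tau^{-1}(\langle U_1,\dots,U_n\rangle\times G\,\ol V)$, unless we are in the discrete case and the $U_j$ cover $\Sigma$. In that case $q=1_{\{0\}\times W}$, and we use Lemma~\ref{discrete}(c). The second assertion now follows from Theorem~\ref{spectrum}. The third holds because every open invariant set is a union of sets $\langle U_1,\dots,U_n\rangle\times G\,\ol V$ of the permitted kind (by Lemma~\ref{finiteindex} in the discrete case).
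\end{proof}

\section{The ideals of $\TT(R_+\rtimes M)$}\label{secideals}

We identify $Y$ with the closed invariant subset $\{A\}\times Y=\tau^{-1}(\{\emptyset\}\times Y)$ of $X$. Restriction to $Y$ gives a surjection $\psi:\cA\to\cA_{R\rtimes M}$ with kernel $\II(Y)$. It takes $1_P$ to $1_{R\rtimes M}$, and hence maps $\TT(P)$ onto $\TT(R\rtimes M)$. Proposition~\ref{test} shows that the kernel is generated by the projections $q_U$ (with $U$ a singleton in the discrete case), and that $q_\Sigma$ alone suffices outside the discrete case. In the discrete case Lemma~\ref{moving} gives the same conclusion when $K\neq\Q$, and for $K=\Q$ there is nothing to prove. So $\TT(R\rtimes M)$ is the \emph{additive boundary quotient} of $\TT(P)$, obtained by killing $1-ss^*$.

For a closed invariant set $E\subset\FF(\Sigma)\times Y$ we put
\[
E_D=\{y:(D,y)\in E\}\quad\text{and}\quad E_+=\ol{\textstyle\bigcup_{D\neq\emptyset}E_D}.
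\]
These are closed invariant subsets of $Y$, and $E_D$ decreases as $D$ increases. When $\Sigma$ is finite, $E$ is simply a decreasing family $(E_D)_{D\subset\Sigma}$ of such sets. We can now state our main theorem.

\begin{thm}\label{main}
For an ideal $L$ of $\TT(R_+\rtimes M)$, define $E$ by $Z(L)=\tau^{-1}(E)$, put $J=\psi(L)$, and in the discrete case put $I=eLe$.

In the discrete case, $L\mapsto(E,J,I)$ is a bijection onto the set of triples consisting of a closed invariant subset $E$ of $\FF(\Sigma)\times Y$, an ideal $J$ of $\TT(R\rtimes M)$ and an ideal $I$ of $\TT(M)$ such that
\begin{gather}
Z(J)=E_\emptyset\quad\text{and}\quad J\subset\II(E_+),\label{condJ}\\
Z(I)=\iota^{-1}(E_\Sigma).\label{condI}
\end{gather}
In every other case, $L\mapsto(E,J)$ is a bijection onto the set of pairs which satisfy \eqref{condJ}. We have $L\subset L'$ if and only if $E\supset E'$, $J\subset J'$ and (in the discrete case) $I\subset I'$.
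\end{thm}

To prove this we show that the isotropy plays no role away from $X_0$ and $Y$, nor at those points of $Y$ which can be approached from outside $Y$.

\begin{prop}\label{free}
Let $Z=\tau^{-1}(E)$ be closed and invariant, and put $Z^*=\ol{Z\setminus Y}\setminus X_0$. Then $Z^*$ is closed and invariant, every point of $Z^*$ is a free limit of $Z$, and $Z^*\cap Y=E_+$.
\end{prop}

\begin{proof}
The set $Z^*$ is closed because $X_0$ is open. Let $N$ be a neighbourhood of $x'\in Z^*$, and take $\NN$ as in Lemma~\ref{moving}(c). The open set $\tau^{-1}(\NN)$ contains $x'$, and hence contains a point $x=(\omega,y)$ of $Z\setminus Y$. So $(z,1)x\in N\cap Z$ for infinitely many $z\in R$. Choose $\sigma$ with $\xi_\omega(\sigma)<\infty$. If $(k,b)$ fixes $(z,1)x$, then by \eqref{xi} the real number $\xi_\omega(\sigma)+\sigma(z)$ is fixed by $t\mapsto\sigma(k)+\sigma(b)t$. Since $\sigma$ is injective, each $(k,b)\neq(0,1)$ does this for at most one $z$. Thus $x'$ is a free limit of $Z$.

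The set $\ol{Z\setminus Y}$ is the smallest closed invariant set whose union with $Y$ contains $Z$. By Theorem~\ref{spectrum}, it is therefore $\tau^{-1}(E')$, where $E'$ is the closure of $\{(D,y)\in E:D\neq\emptyset\}$. The only neighbourhood of $\emptyset$ in $\FF(\Sigma)$ is the whole space, so $E'_\emptyset=E_+$. Since $Y$ misses $X_0$, we get $Z^*\cap Y=E_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We work in $\cA$, and use the ideals
\[
\cA_0=\II(X\setminus X_0)\subset\cA_1=\II(Y)=\ker\psi.
\]
In the discrete case $e$ is a full projection in $\cA_0$ by Lemma~\ref{discrete}(a), and otherwise $\cA_0=0$.

Let $L$ be an ideal and put $Z=Z(L)$. Proposition~\ref{free} and Lemma~\ref{sandwich}(b) give
\begin{equation}\label{trap}
\II(Z)\subset L\subset\II(Z^*).
\end{equation}
Applying $\psi$ gives $J\subset\II(Z^*\cap Y)=\II(E_+)$, and Lemma~\ref{sandwich}(a) gives $Z(J)=Z\cap Y=E_\emptyset$. So \eqref{condJ} holds. Lemma~\ref{discrete}(b) gives \eqref{condI}.

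The three ideals $L\cap\cA_0$, $(L\cap\cA_1)+\cA_0$ and $L+\cA_1$ determine the intersections of the open set $\Prim L$ with the three pieces of a partition of $\Prim\cA$. So $L\subset L'$ if and only if the corresponding three inclusions hold. The first ideal is generated by $I$ (or is zero), and the third is $\psi^{-1}(J)$. Since $Z^*\cup Y=(Z\cup Y)\setminus X_0$, the two ends of \eqref{trap} give the same value for the second, and so
\[
(L\cap\cA_1)+\cA_0=\II((Z\cup Y)\setminus X_0).
\]
This proves the assertion about inclusions, and hence injectivity.

Now suppose that we are given $E$, $J$ and, in the discrete case, $I$ satisfying the conditions, and put $Z=\tau^{-1}(E)$. Let $I'\subset\cA_0$ be the ideal of $\cA$ generated by $I$, or zero if there is no $I$. By \eqref{condI} and Lemma~\ref{discrete}, $Z(I')\cap X_0=Z\cap X_0$. The ideal
\[
L_0=\{a\in\cA:a\cA_0\subset I'\}
\]
satisfies $L_0\cap\cA_0=I'$. A function $f\in C_0(X)$ lies in $L_0$ exactly when $fC_0(X_0)\subset I'$, so $Z(L_0)=\ol{Z\cap X_0}$. We claim that
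\[
L=L_0\cap\II(Z^*)\cap\psi^{-1}(J)
\]
has the given invariants. First, $Z(L)=\ol{Z\cap X_0}\cup Z^*\cup(Z\cap Y)=Z$. Second, $\II(Z^*)$ and $\psi^{-1}(J)$ contain $\cA_0$, so $L\cap\cA_0=I'$ and $eLe=I$. Third, $L_0\cap\II(Z^*)$ has zero set $\ol{Z\setminus Y}$, so its image under $\psi$ contains $\II(E_+)$, which contains $J$ by \eqref{condJ}. Hence $\psi(L)=J$.
\end{proof}

\begin{remark}
In this generality we cannot avoid using $J$ as a parameter. Every ideal of $\TT(R\rtimes M)$ occurs, and if $M$ is a group, then this algebra is $C^*(R\rtimes M)$, which has an ideal for each closed $M$-invariant subset of the dual group of $R$.
\end{remark}

\section{Uniqueness theorems for the quotients}\label{secunique}

Direct $M$ by divisibility. Then $[a]$ converges in $X_M$ to the point $\nu_\infty$ which lies in every $\ol{bM}$, and this point is fixed by $\Gamma$. Put $y_\infty=\iota(\nu_\infty)$ and $\partial Y=\ol{Gy_\infty}$. When $a\in bM$, the set $aR\times aM$ is contained in $(k+bR)\times bM$ if $k\in bR$, and misses it otherwise. So $(0,a)y\to y_\infty$ for every $y\in\ol{R\times M}$. Hence $\partial Y$ is the smallest nonempty closed invariant subset of $Y$.

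\begin{definition}
The \emph{multiplicative boundary quotient} $\TT_\mult(P)$ is the quotient of $\TT(P)$ by the ideal $L_\mult=\II(\tau^{-1}(\FF(\Sigma)\times\partial Y))$.
\end{definition}

Suppose that every $R/aR$ is finite. Then Lemma~\ref{finiteindex} gives $\iota^{-1}(\partial Y)=\{\nu_\infty\}$, and the complement of this point is the union of the sets $\Gamma\,\ol{M\setminus aM}$. So by Proposition~\ref{test}, $L_\mult$ is generated by the projections $1_{R_+\times(M\setminus aM)}$. Since $M\setminus abM=(M\setminus aM)\cup a(M\setminus bM)$, it is enough to let $a$ run through a generating set of $M$. For $\nxnx$ we thus obtain the projections $q_p$ of \eqref{defq}, and our definition agrees with that of \cite{bahlr}.

In the discrete case, Lemma~\ref{discrete}(b) gives
\begin{equation}\label{multcorner}
e\TT_\mult(P)e=\TT(M)/\II(\{\nu_\infty\})=C^*(\Gamma)=C(\widehat\Gamma),
\end{equation}
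and $v_ae$ corresponds to the canonical unitary of $a$.

\begin{thm}\label{multthm}
Let $\pi$ be a representation of $\TT_\mult(R_+\rtimes M)$.
\begin{enumerate}
\item In the discrete case, $\pi$ is faithful if and only if the commuting unitaries $\pi(v_ae)$ on the range of $\pi(e)$ have joint spectrum $\widehat\Gamma$.
\item In every other case, $\pi$ is faithful if and only if $\pi(q_{U_1}\cdots q_{U_n})\neq0$ for every partition of $\Sigma$ into nonempty clopen sets $U_1,\dots,U_n$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $L\supset L_\mult$ be the kernel of $\pi$ in $\TT(P)$, and let $E$, $J$ and $I$ be its invariants. Each $E_D$ is either empty or $\partial Y$. If $E_\Sigma\neq\emptyset$, then $E=\FF(\Sigma)\times\partial Y$, and \eqref{condJ} forces $J=\II(\partial Y)$. The same applies to $L_\mult$. So by Theorem~\ref{main}, $L=L_\mult$ if and only if $E_\Sigma\neq\emptyset$ and, in the discrete case, $I=eL_\mult e$.

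In the discrete case, the second condition says that $\pi$ is faithful on \eqref{multcorner}, and it implies the first by \eqref{condI}. This proves (a). For (b), Proposition~\ref{test} says that $\pi(q_{U_1}\cdots q_{U_n})\neq0$ if and only if $\langle U_1,\dots,U_n\rangle$ meets the closed set $\{D:(D,y_\infty)\in E\}$. The sets $\langle U_1,\dots,U_n\rangle$ which come from partitions form a neighbourhood base at the point $\Sigma$. So all these products are nonzero if and only if $y_\infty\in E_\Sigma$.
\end{proof}

When $\Sigma$ is a single point and $R\neq\Z$, the criterion is just that $\pi(s)$ is not unitary.

We turn to arbitrary quotients. The hypothesis on $R$ in the next theorem holds for orders in number fields, for the ring of integers of any algebraic extension of $\Q$, and for finitely generated domains of characteristic zero.

\begin{thm}\label{allquot}
Suppose that $R$ is not a field, that its Jacobson radical is zero, and that $M=R_+^\times$.
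\begin{enumerate}
\item Outside the discrete case, $L\mapsto E$ is a bijection from the ideals of $\TT(P)$ onto the closed invariant subsets of $\FF(\Sigma)\times Y$. Two representations have the same kernel if and only if they kill the same test projections.
\item In the discrete case, $L\mapsto(E,I)$ is a bijection onto the pairs which satisfy \eqref{condI}. Two representations have the same kernel if and only if they kill the same test projections and have the same kernel on $e\TT(P)e$. The second condition cannot be omitted.
\end{enumerate}
\end{thm}

To deduce this from Theorem~\ref{main} we need a freeness property of $Y$. For rings of algebraic integers, properties of this kind are established in \cite{el,bruce}.

\begin{lemma}\label{addfree}
Under the hypotheses of Theorem~\ref{allquot}, every $y\in Y$ is a free limit of $\ol{Gy}$.
\end{lemma}

\begin{proof}
We may suppose that $y\in\ol{R\times M}$. Fix a neighbourhood $\ol V$ of $y$ with $V\subset R\times M$, and a finite set $F\subset G\setminus\{1\}$. Then $V$ is a Boolean combination in $R\times M$ of finitely many sets $(k_i+b_iR)\times b_iM$. Choose $c\in M\cap\bigcap_ib_iM$. Suppose that $h=(z,u)$, where $z\in cR$ and $u\in M\cap(1+cR)$. Left multiplication by $h$ preserves both coordinates of each $(m,a)\in R\times M$ modulo $cR$. Since $b_iM=\Gamma\cap b_iR$, it follows that $hV\subset V$. So $hy\in\ol V$, and it remains to choose $h$ so that no element of $F$ fixes $hy$.

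Choose $d\in M$ such that $dk,db\in R$ for all $g=(k,b)\in F$. Each $g\in F$ makes $n_g:=d(k+(b-1)z)$ vanish for at most one $z$, so we can choose $z\in cR$ such that $n:=c\prod_{g\in F}n_g$ is a nonzero element of $R$. By hypothesis there is a nonzero maximal ideal $\fm$ which does not contain $n$. The set $\fm\cap(1+nR)$ is then a coset of a nonzero ideal, and so contains some $w\neq0$. We take $u=w^2$, which lies in $M\cap(1+nR)$ and is not a unit.

Suppose that $g=(k,b)\in F$ fixes $hy$. Then $h^{-1}gh=(n_g/(du),b)$ fixes $y$, so $R\times M$ meets its translate by this element. Hence $n_g/(du)\in R+bR\subset d^{-1}R$, and $u$ divides $n_g$. But then $u$ divides $n$, and therefore $1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allquot}]
By Lemmas~\ref{addfree} and~\ref{sandwich}(b), every ideal $J$ of $\TT(R\rtimes M)$ equals $\II(Z(J))$. Since $E_+\subset E_\emptyset$, condition \eqref{condJ} has the unique solution $J=\II(E_\emptyset)$. So Theorem~\ref{main} and Proposition~\ref{test} give everything but the last sentence. For that, take $E=\FF(\Sigma)\times\partial Y$. By \eqref{multcorner}, each $\chi\in\widehat\Gamma$ gives a character of $\TT(M)$, and its kernel $I$ satisfies \eqref{condI}. These kernels are distinct, and $\Gamma$ is nontrivial.
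\end{proof}

\begin{example}
Let $R=\Z[t]$ and let $\Sigma$ consist of the evaluations at a compact set of transcendental numbers. Alternatively, let $R$ be the ring of all totally real algebraic integers, and let $\Sigma$ be the Cantor set of all its embeddings. Neither example is discrete. So with $M=R_+^\times$, the ideals of $\TT_\mult(P)$ correspond to the closed subsets of $\FF(\Sigma)$.
\end{example}

\begin{remark}\label{nonarch}
Theorem~\ref{allquot}(a) fails for non-archimedean orders. Order $R=\Z[t]$ by the sign of the leading coefficient, and take $M=R_+^\times$. Then $1$ is the least positive element, so $e=1-ss^*$ is the projection $1_{\{0\}\times M}$. The proof of Lemma~\ref{discrete}(b) identifies $e\TT(P)e$ with $\TT(M)$. The kernels of the characters $T_a\mapsto\chi(a)$ generate distinct ideals with the same zero set, although $R$ is not an order in a number field.
\end{remark}

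\section{Rings of algebraic integers}\label{secnumber}

In this section $K$ is a number field, $R$ is its ring of integers, $\Sigma$ is any nonempty set of real embeddings, and $M=R_+^\times$. Then $\Gamma$ is the group of nonzero positive elements of $K$. Let $\PP$ be the set of nonzero prime ideals of $R$, and put $\Pi=\Sigma\sqcup\PP$. For a finite set $F\subset\Pi$ we define
\[
M_F=\{a\in M:a\notin\fp\text{ for all }\fp\in F\cap\PP\}\quad\text{and}\quad q_F=1_{R_+\times M_F}\prod_{\sigma\in F\cap\Sigma}q_\sigma.
\]
We will see that $M_F\in\BB_M$, so that $q_F$ is a test projection. (The symbol $q_F$ always has this meaning from now on.) For an ideal $L$ we put $\UU(L)=\{F:q_F\in L\}$. This family of finite subsets of $\Pi$ is \emph{upward closed}: it contains every finite superset of each of its members.

\begin{thm}\label{numberthm}
\begin{enumerate}
\item Suppose that $K$ has a complex or real embedding which is not in $\Sigma$. Then $L\mapsto\UU(L)$ is a bijection from the ideals of $\TT(P)$ onto the upward closed families. The ideal $L$ is generated by $\{q_F:F\in\UU(L)\}$.
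\item Otherwise, $L\mapsto(\UU(L),eLe)$ is a bijection onto the pairs consisting of an upward closed family $\UU$ and an ideal $I$ of $\TT(M)$ such that
\begin{equation}\label{compat}
\Sigma\cup F\in\UU\iff 1_{M_F}\in I\quad\text{for all finite }F\subset\PP.
\end{equation}
The ideal $L$ is generated by $\{q_F:F\in\UU(L)\}$ and $eLe$.
\end{enumerate}
\end{thm}

\begin{proof}
We first recall the description of $X_M$. For a fractional ideal $\fn$ and a finite set $F\subset\PP$,
\begin{equation}\label{crt}
\text{there is $\gamma\in\Gamma\cap\fn$ with $\ord_\fp\gamma=\ord_\fp\fn$ for all $\fp\in F$.}
\end{equation}
Indeed, the Chinese remainder theorem gives a solution in $\fn$, and we make it positive by adding a large rational integer from $\fn\prod_{\fp\in F}\fp$. Two applications of \eqref{crt} give $\gamma_1,\gamma_2\in\Gamma$ with $\fn^{-1}=\gamma_1R+\gamma_2R$, and then $\fn=\gamma_1^{-1}R\cap\gamma_2^{-1}R$. So $\BB_M$ is generated by the sets $\Gamma\cap\fn$.

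Consider the restricted product consisting of the $\nu\in\prod_{\fp}(\Z\cup\{\infty\})$ with almost all $\nu_\fp\geq0$. It has a basis of compact open sets
\[
B(\fn,F)=\{\nu:\nu_\fp\geq\ord_\fp\fn\text{ for all $\fp$, with equality for }\fp\in F\},
\]
which lie in the ring generated by the sets $B(\fn,\emptyset)$. By \eqref{crt}, the map $\gamma\mapsto(\ord_\fp\gamma)$ has dense range. So it identifies this restricted product with $X_M$, and $\ol{M_F}=B(R,F)$. Another application of \eqref{crt} gives
\begin{equation}\label{OF}
\Gamma B(\fn,F)=\{\nu:\nu_\fp<\infty\text{ for all }\fp\in F\}=\Gamma\,\ol{M_F}.
\end{equation}
Hence the open invariant subsets of $X_M$ are the unions of the sets $\Gamma\,\ol{M_F}$.

By Lemma~\ref{finiteindex}, the open invariant subsets of $\FF(\Sigma)\times Y$ are therefore the unions of the sets
\[
\OO_F=\{D:D\supset F\cap\Sigma\}\times G\,\ol{R\times M_F},\qquad F\subset\Pi\text{ finite}.
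\]
Let $\nu$ be $0$ on $F\cap\PP$ and $\infty$ elsewhere. Then $(F\cap\Sigma,\iota(\nu))$ lies in $\OO_{F'}$ exactly when $F'\subset F$. So $O\mapsto\{F:\OO_F\subset O\}$ is a bijection from the open invariant sets onto the upward closed families. By Proposition~\ref{test}, it takes the complement of $E$ to $\UU(L)$.

Condition \eqref{condI} says that $Z(I)$ and $\iota^{-1}(E_\Sigma)$ miss the same sets $\ol{M_F}$, and this is \eqref{compat}. So the two bijections follow from Theorem~\ref{allquot}. In each case the ideal generated by the stated elements is contained in $L$ and has the same invariants, so it is $L$.
\end{proof}

To describe the primitive ideals, we give the power set $2^\Pi$ the topology with basic open sets $N_F=\{Q:Q\cap F=\emptyset\}$ for $F$ finite. If we are in the discrete case and $Q\subset\PP$, we put
\[
\Gamma_Q=\{\gamma\in\Gamma:\ord_\fp\gamma=0\text{ for all }\fp\in\PP\setminus Q\},
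\]
and otherwise we put $\Gamma_Q=\{1\}$. We write $(Q,\chi)\sim(Q',\chi')$ if $Q=Q'$ and the characters $\chi,\chi'\in\widehat\Gamma$ agree on $\Gamma_Q$.

\begin{cor}\label{prim}
The space $\Prim\TT(R_+\rtimes R_+^\times)$ is homeomorphic to $(2^\Pi\times\widehat\Gamma)/{\sim}$. Outside the discrete case, this is $2^\Pi$.
\end{cor}

\begin{proof}
The algebra is separable, so its primitive ideals are its prime ideals. An upward closed family is prime in the lattice of such families exactly when it has the form $\{F:F\cap Q\neq\emptyset\}$ for some $Q\subset\Pi$. The corresponding ideal fails to contain $q_F$ exactly when $Q\in N_F$. This settles the result outside the discrete case. In the discrete case the ideals containing $e$ correspond to the families containing $\Sigma$, so the primitive ideals containing $e$ correspond to the sets $Q$ which meet $\Sigma$.

The other primitive ideals correspond to those of $e\TT(P)e=\TT(M)$. Here we use Williams's theorem \cite{williams}, in the form given in \cite[Theorem~1.1]{lrbc}. For a countable abelian group $\Gamma$ acting on a second countable locally compact space, it says that the primitive ideal space of the crossed product is the quotient of the product of the quasi-orbit space with $\widehat\Gamma$, in which two characters over the same quasi-orbit are identified when they agree on its stabiliser. By \eqref{OF}, the map $\nu\mapsto Q=\{\fp:\nu_\fp=\infty\}$ identifies the quasi-orbit space of $X_M$ with $2^\PP=N_\Sigma$, and the stabiliser of $\nu$ is $\Gamma_Q$. So the ideals $I$ of $\TT(M)$ correspond to the saturated open subsets $O_I$ of $N_\Sigma\times\widehat\Gamma$, and $1_{M_F}\in I$ exactly when $N_{\Sigma\cup F}\times\widehat\Gamma\subset O_I$.

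We now have the required bijection. By \eqref{compat}, the open set of primitive ideals which corresponds to $(\UU,I)$ is the image of the saturated open set
\[
O_I\cup\bigcup_{F\in\UU}N_F\times\widehat\Gamma.
\]
Conversely, let $O$ be saturated and open. Define $I$ by $O_I=O\cap(N_\Sigma\times\widehat\Gamma)$, and put $\UU=\{F:N_F\times\widehat\Gamma\subset O\}$. This pair satisfies \eqref{compat}. If $(Q,\chi)\in O$ and $Q$ meets $\Sigma$, then $\{Q\}\times\widehat\Gamma\subset O$, and since $\widehat\Gamma$ is compact, $Q\in N_F$ for some $F\in\UU$. So $O$ has the displayed form.
\end{proof}

Finally we take $K=\Q$, so that $P=\nxnx$ and $\Sigma=\{\infty\}$. This is a discrete case. We have $e=q_\infty$, and $q_F$ is the product of the projections in \eqref{defq} which are indexed by $F$. The primitive ideal space consists of a torus $\T^Q$ and one further point for each set $Q$ of primes.

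\begin{cor}\label{corN}
Two representations of $\TT(\nxnx)$ have the same kernel if and only if
\begin{enumerate}
\item they kill $\prod_{p\in F}q_p$ for the same finite sets $F$ of primes, and
\item they have the same kernel on $C^*(v_p(1-ss^*):p\in\PP)\cong\TT(\nx)$.
\end{enumerate}
A representation $\pi$ of $\TT_\mult(\nxnx)$ is faithful if and only if the unitaries $\pi(v_p(1-ss^*))$ on the range of $\pi(1-ss^*)$ have joint spectrum $\T^\PP$.
\end{cor}

\begin{proof}
By \eqref{compat}, the kernel on the corner determines those members of $\UU(L)$ which contain $\infty$. So the first assertion follows from Theorem~\ref{numberthm}(b). The second is Theorem~\ref{multthm}(a).
\end{proof}

For representations of the additive quotient, condition (b) is vacuous, and Theorem~\ref{numberthm} shows that the ideal generated by $q_\infty$ contains no product $\prod_{p\in F}q_p$. So we recover \cite[Theorem~3.5]{bahlr}. Through the isomorphisms of \cite[Theorems~5.2 and~6.6]{bahlr}, Theorem~\ref{numberthm} also lists the ideals of the Nica--Toeplitz algebras and Exel crossed products constructed there.

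\begin{example}
For $z\in\T^\PP$, define operators on $\ell^2(\N)$ by $\pi_z(s)\delta_n=\delta_{n+1}$ and $\pi_z(v_p)\delta_n=z_p\delta_{pn}$. They satisfy the relations of \cite[Proposition~3.3]{bahlr}, and so give a representation of $\TT_\mult(\nxnx)$. The range of $\pi_z(1-ss^*)$ is spanned by $\delta_0$, and the joint spectrum in Corollary~\ref{corN} is $\{z\}$. Thus the $\pi_z$ kill the same test projections, none of them is faithful, and $\bigoplus_{z\in B}\pi_z$ is faithful if and only if $B$ is dense in $\T^\PP$.
\end{example}

\begin{thebibliography}{20}

\bibitem{as} R.J. Archbold and J.S. Spielberg, \emph{Topologically free actions and ideals in discrete $C^*$-dynamical systems}, Proc. Edinburgh Math. Soc. \textbf{37} (1994), 119--124.

\bibitem{bcs} K.A. Brix, T.M. Carlsen and A. Sims, \emph{Some results regarding the ideal structure of $C^*$-algebras of \'etale groupoids}, arXiv:2211.06126.

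\bibitem{bahlr} N. Brownlowe, A. an Huef, M. Laca and I. Raeburn, \emph{Boundary quotients of the Toeplitz algebra of the affine semigroup over the natural numbers}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 35--62; arXiv:1009.3678.

\bibitem{bruce} C. Bruce, \emph{$C^*$-algebras from actions of congruence monoids on rings of algebraic integers}, Trans. Amer. Math. Soc. \textbf{373} (2020), 699--726.

\bibitem{cn1} J. Christensen and S. Neshveyev, \emph{The primitive spectrum of $C^*$-algebras of \'etale groupoids with abelian isotropy}, arXiv:2405.02025.

\bibitem{cn2} J. Christensen and S. Neshveyev, \emph{The ideal structure of $C^*$-algebras of \'etale groupoids with isotropy groups of local polynomial growth}, arXiv:2412.11805.

\bibitem{el} S. Echterhoff and M. Laca, \emph{The primitive ideal space of the $C^*$-algebra of the affine semigroup of algebraic integers}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 119--126.

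\bibitem{lrbc} M. Laca and I. Raeburn, \emph{The ideal structure of the Hecke $C^*$-algebra of Bost and Connes}, Math. Ann. \textbf{318} (2000), 433--451.

\bibitem{lr} M. Laca and I. Raeburn, \emph{Phase transition on the Toeplitz algebra of the affine semigroup over the natural numbers}, Adv. Math. \textbf{225} (2010), 643--688.

\bibitem{ls} M. Laca and C.F. Sehnem, \emph{Toeplitz algebras of semigroups}, Trans. Amer. Math. Soc. \textbf{375} (2022), 7443--7507.

\bibitem{li1} X. Li, \emph{Nuclearity of semigroup $C^*$-algebras and the connection to amenability}, Adv. Math. \textbf{244} (2013), 626--662.

\bibitem{li2} X. Li, \emph{Semigroup $C^*$-algebras of $ax+b$-semigroups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 4417--4437.

\bibitem{marshall} M. Marshall, Positive Polynomials and Sums of Squares, Math. Surveys and Monographs, vol. 146, Amer. Math. Soc., 2008.

\bibitem{mr} P.S. Muhly and J.N. Renault, \emph{$C^*$-algebras of multivariable Wiener--Hopf operators}, Trans. Amer. Math. Soc. \textbf{274} (1982), 1--44.

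\bibitem{st} N. Stammeier, \emph{A boundary quotient diagram for right LCM semigroups}, Semigroup Forum \textbf{95} (2017), 539--554.

\bibitem{williams} D.P. Williams, \emph{The topology on the primitive ideal space of transformation group $C^*$-algebras and C.C.R. transformation group $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{266} (1981), 335--359.

\end{thebibliography}
\end{document}
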